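\documentclass[10pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\Env}{\mathrm{Env}}
\newcommand{\Rec}{\mathrm{Rec}}
\newcommand{\IRS}{\mathrm{IRS}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\G}{\mathbf G}
\newcommand{\HH}{\mathbf H}
\newcommand{\PP}{\mathbb P}
\newcommand{\Yc}{\mathcal Y}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\trivgp}{\langle e\rangle}

\begin{document}
\title[A dense free subgroup for the stabilizer topology]{Invariant random subgroups of linear groups and a dense free subgroup}
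\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Glasner's structure theorem for invariant random subgroups of countable linear groups. It rests on a statement that involves no measures. Let $\Gamma$ be a countable nonamenable linear group whose Zariski closure is simple and center free, and give $\Gamma$ the group topology generated by its nontrivial recurrent subgroups. Then $\Gamma$ has a proper free subgroup $F$ that is dense and meets every open subgroup in an infinitely generated group. The generators of $F$ are given by a formula, and their independence is checked on one fixed ping-pong table consisting of two sets. The argument is the same in every characteristic and does not require $\Gamma$ to be finitely generated.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
We first fix the terminology, then state the theorems and compare their proof with the original one in \cite{Gl}.

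\subsection{Invariant random subgroups}
Throughout, $\Gamma$ is a countable group. Its subgroups form a compact subset $\Sub(\Gamma)\subset 2^\Gamma$, on which $\Gamma$ acts by conjugation. An \emph{invariant random subgroup} (IRS) \cite{AGV} is an invariant Borel probability measure on this space, and $\IRS(\Gamma)$ is the set of all of them. For a homomorphism $\chi$ defined on $\Gamma$ we put
$$\IRS^\chi(\Gamma)=\{\mu\in\IRS(\Gamma)\mid \chi(\Delta)\neq\trivgp \text{ for $\mu$-almost every }\Delta\}.$$
A subgroup is \emph{almost normal} if it has finitely many conjugates. The uniform measure on these conjugates is then an IRS. The \emph{amenable radical} $A(\Gamma)$ is the largest amenable normal subgroup.

Zariski closures are taken over an algebraically closed field $\Omega$ of any characteristic. As in \cite{Gl}, an algebraic group $\G$ is called \emph{simple and center free} if its identity component $\G^0$ is simple and $\G$ has no nontrivial finite normal subgroup. It need not be connected.

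\subsection{The main theorems}
Glasner's main theorem has a general form and a simple form. We prove both.

\begin{theorem}[Main theorem, IRS version]\label{thm:irs}
Suppose that $\Gamma<\GL_d(\Omega)$ is countable and its Zariski closure is connected. Put $A=A(\Gamma)$. There are an integer $L\geq0$, proper free subgroups $F_1,\dots,F_L$ of $\Gamma$, and a partition $\Sub(\Gamma)=S_0\sqcup\dots\sqcup S_L$ into invariant Borel sets, with the following properties. Let $\mu\in\IRS(\Gamma)$, and let $\mu_\ell$ be $\mu$ conditioned on $S_\ell$ whenever $\mu(S_\ell)>0$. Then, for $1\le\ell\le L$:
\begin{description}
\item[Amm] $\mu_0$-almost every $\Delta$ is contained in $A$.
\item[Free] For $\mu_\ell$-almost every $\Delta$, the free group $F_\ell\cap\Delta$ is nonabelian and infinitely generated.
\item[Me-Dense] For $\mu_\ell$-almost every $\Delta$, we have $F_\ell\Delta=\Gamma$.
\item[Isom] The map $\Delta\mapsto\Delta\cap F_\ell$ is an $F_\ell$-equivariant isomorphism of probability spaces from $(\Sub(\Gamma),\mu_\ell)$ to $\Sub(F_\ell)$ with the image measure.
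\end{description}
These properties can be achieved with $L\le1$ if and only if $\Gamma/A$ has no pair of nontrivial commuting almost normal subgroups.
\end{theorem}

\begin{theorem}[Main theorem, simple version]\label{thm:simple}
Suppose that $\Gamma$ is countable and that the image of $\chi:\Gamma\to\GL_d(\Omega)$ is nonamenable, with simple center free Zariski closure. There are a group topology $\St_\chi$ on $\Gamma$ and a proper free subgroup $F<\Gamma$ with the following properties.
\begin{description}
\item[Open] For every $\mu\in\IRS^\chi(\Gamma)$, $\mu$-almost every subgroup is open.
\item[Dense] $F$ is dense. Hence $F\Delta=\Gamma$ for every open subgroup $\Delta$.
\item[Non-Disc] $F\cap\Delta$ is infinitely generated for every open subgroup $\Delta$. Hence $\St_\chi$ is not discrete.
\item[Isom] The map $\Delta\mapsto\Delta\cap F$ is injective on open subgroups. For every $\mu\in\IRS^\chi(\Gamma)$ it is an $F$-equivariant isomorphism of probability spaces from $(\Sub(\Gamma),\mu)$ to $\Sub(F)$ with the image measure.
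\end{description}
\end{theorem}

For faithful $\chi$ this contains the theorem announced in the abstract of \cite{Gl}. It is also slightly stronger than the simple version proved there, which gives $F\Delta=\Gamma$ almost surely but not the density of $F$.

\begin{remark}
The value $L=0$ occurs only for amenable $\Gamma$. For a nontrivial amenable group one may also take $L=1$, with $S_1=\emptyset$ and $F_1=\trivgp$.

In \cite{Gl} the nonamenability hypothesis of Theorem \ref{thm:simple} is phrased for $\Gamma$ and used for $\chi(\Gamma)$. The latter is the necessary reading. Indeed, let $\chi$ project the product of a nonabelian free group and $\PSL_2(\overline{\mathbf F}_p)$ onto its second factor. That factor is a normal torsion subgroup, so it meets every free subgroup trivially.
\end{remark}

\subsection{Non-free actions on probability spaces}
The stabilizer of a random point in a probability measure preserving action is an IRS. Stabilizers in a product action are intersections of stabilizers, and finite intersections of open subgroups are open. So Theorem \ref{thm:simple} gives the following at once.

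\begin{corollary}
Let $\Gamma$ be a countable nonamenable linear group with simple center free Zariski closure, and consider its probability measure preserving actions in which almost every stabilizer is nontrivial. This class is closed under finite products. There is one proper free subgroup $F<\Gamma$ that has almost surely the same orbits as $\Gamma$ in every action of the class.
\end{corollary}

\subsection{The proof and earlier work}
The only other proof that we know is the one in \cite{Gl}. It constructs a countable family of finitely generated subgroups, one of which almost surely lies in the random subgroup. The family is refined repeatedly, until its members are Zariski dense and contain independent very proximal elements. This takes Furstenberg's lemma, a uniform form of Poincar\'e recurrence, and either the theorem of \cite{BDL} or a case analysis involving affine buildings. The group $F$ is then built by an induction over double cosets, in which attracting and repelling neighborhoods are shrunk at each step.

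We replace all of this by two formulas, in which $x$ runs over a Zariski open generating set $X\subset\Gamma$ and the $g_x$ are conjugates of one very proximal element.
\begin{enumerate}
\item The elements $(g_x^nxg_x^{-n})(g_x^mxg_x^{-m})^{-1}$, with $n,m\ge1$, generate a free group $E$ that meets every open subgroup nontrivially.
\item The elements $yxy$, with $y$ running over half of the nontrivial elements of a conjugate of $E$ depending on $x$, freely generate $F$. As $y\to e$ we have $yxy\to x$, so $F$ is dense.
\end{enumerate}
Both freeness claims follow from the same short Lemma \ref{lem:words}. Recurrence of random subgroups is the only ergodic theory needed.

Several ingredients are not new. Section \ref{sec:rec} adapts \cite[Section 2]{Gl}, where recurrent subgroups are introduced and our topology is defined for free groups. The passage to simple factors also follows \cite{Gl}. Lemma \ref{lem:borel} is a Borel density theorem; it was proved for IRS by Gelander and Glasner in the appendix of \cite{Gl}, and for recurrent subgroups of connected groups in characteristic zero by Glasner and Lederle \cite{GL}. Osin \cite{Os} produces loxodromic elements by multiplying an element by a conjugate of its inverse, much as in (1). Separating ping-pong players by powers of a proximal element, and choosing them in prescribed cosets, are techniques of \cite{MS,GG,Gl}.

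Finally, we need one very proximal element (Proposition \ref{prop:prox}). Its existence goes back to \cite{Ti,MS,BG}, and \cite{Gl} quotes it from \cite{BG}. For completeness we prove it in the appendix.

\section{Recurrence and the stabilizer topology}\label{sec:rec}

\subsection{Recurrent subgroups}
\begin{definition}
A subgroup $\Delta<\Gamma$ is \emph{recurrent} if, for every finite $S\subset\Delta$ and every $\gamma\in\Gamma$, there are infinitely many $n\geq1$ with $\gamma^nS\gamma^{-n}\subset\Delta$. We write $\Rec^\chi$ for the set of recurrent subgroups with $\chi(\Delta)\ne\trivgp$.
\end{definition}

These are the lower Vietoris boomerang subgroups of \cite{GL}.

\begin{lemma}\label{lem:conull}
The set $\Rec^\chi$ is Borel and conjugation invariant, and it is conull for every $\mu\in\IRS^\chi(\Gamma)$.
\end{lemma}
\begin{proof}
Invariance is clear. For finite $S$ the set $\Env(S)=\{\Delta\mid S\subset\Delta\}$ is clopen. Those of its points that return to it only finitely often under $\Delta\mapsto\gamma^{-1}\Delta\gamma$ form a Borel set, which is null by Poincar\'e recurrence. There are countably many pairs $(S,\gamma)$.
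\end{proof}

\begin{definition}
The \emph{stabilizer topology} $\St_\chi$ is the group topology in which the finite intersections of members of $\Rec^\chi$ form a basis of identity neighborhoods.
\end{definition}

This does define a group topology, since the basis consists of subgroups and is closed under conjugation and finite intersections. Topological terms for $\Gamma$ refer to $\St_\chi$ unless preceded by ``Zariski''.

\subsection{Intersections inside a free group}
Elements are called \emph{independent} if they freely generate a free group.

\begin{lemma}\label{lem:comm}
Let $E<\Gamma$ be free and let $\Delta_1,\dots,\Delta_k<\Gamma$ be recurrent. If every $E\cap\Delta_i$ is nonabelian, then so is $E\cap\Delta_1\cap\dots\cap\Delta_k$.
\end{lemma}
\begin{proof}
Let $k\geq2$. By induction the groups $E\cap\Delta_1\cap\dots\cap\Delta_{k-1}$ and $E\cap\Delta_2\cap\dots\cap\Delta_k$ are nonabelian. Centralizers of nontrivial elements of $E$ are cyclic, so we can pick $u$ in the first group and $w$ in the second that do not commute. They are then independent.

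By recurrence there are an $n\geq1$ with $w^nuw^{-n}\in\Delta_1$ and two different $m\geq1$ with $u^mwu^{-m}\in\Delta_k$. For either $m$, the element
$$u^mw^nu^{-m}w^{-n}=u^m(w^nuw^{-n})^{-m}=(u^mwu^{-m})^nw^{-n}$$
lies in $\Delta_1$ and in $\Delta_k$. It lies in $E$ and in the remaining $\Delta_i$ because $u$ and $w$ do. The two elements so obtained do not commute, since their two products, as reduced words in $u,w$, start with different powers of $u$.
\end{proof}

\section{Preliminary proofs}\label{sec:prelim}
Let $\chi$ be as in Theorem \ref{thm:simple}, and let $\G$ be the Zariski closure of its image. We pull the Zariski topology back to $\Gamma$. Its irreducible components are the cosets of $\Gamma^0=\chi^{-1}(\G^0)$. Call a subset of $\Gamma$ \emph{generic} if it contains a Zariski open set that meets every one of these cosets.

Translates, inverses and finite intersections of generic sets are generic. A generic set $X$ is infinite. It also generates $\Gamma$, because $X\cap\gamma X^{-1}\neq\emptyset$ for every $\gamma$.

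\subsection{Zariski density}
\begin{lemma}\label{lem:powers}
There are $\gamma_1,\dots,\gamma_s\in\Gamma$ such that, for all $n_1,\dots,n_s\geq1$, the Zariski closure of $\chi(\langle\gamma_1^{n_1},\dots,\gamma_s^{n_s}\rangle)$ contains $\G^0$.
\end{lemma}
\begin{proof}
Let $C_\gamma$ be the identity component of the Zariski closure of $\langle\chi(\gamma)\rangle$. It does not change when $\gamma$ is replaced by a positive power. The group generated by all the $C_\gamma$ is closed and connected, and finitely many of them suffice to generate it \cite[7.5]{Hu}. It is normalized by $\chi(\Gamma)$, hence by $\G$.

By Schur's theorem \cite[4.9]{We} a torsion linear group is locally finite, hence amenable. So $\chi(\Gamma)$ has an element of infinite order, and some $C_\gamma$ is nontrivial. As $\G^0$ is simple, the $C_\gamma$ generate $\G^0$.
\end{proof}

\begin{lemma}\label{lem:borel}
If $\Delta\in\Rec^\chi$, then the Zariski closure $\HH$ of $\chi(\Delta)$ contains $\G^0$. In particular $\Delta$ meets every generic set.
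\end{lemma}
\begin{proof}
Choose $D$ such that $\HH$ is cut out in $\GL_d(\Omega)$ by polynomials of degree at most $D$ in the matrix entries. The polynomials of degree at most $D$ form a finite dimensional space. So there is a finite $S\subset\Delta$ such that any of them that vanishes on $\chi(S)$ vanishes on $\HH$.

Given $\gamma\in\Gamma$, take $n\geq1$ with $\gamma^nS\gamma^{-n}\subset\Delta$, and put $a=\chi(\gamma^n)$. Suppose that $q$ has degree at most $D$ and vanishes on $\HH$. Then $z\mapsto q(aza^{-1})$ has degree at most $D$ and vanishes on $\chi(S)$, hence on $\HH$. Thus $a\HH a^{-1}\subset\HH$. Equality holds because the two groups have the same dimension and the same number of components.

The normalizer of $\HH$ is Zariski closed, so by Lemma \ref{lem:powers} it contains $\G^0$. By simplicity, either $\HH$ contains $\G^0$ or $\HH$ is finite. In the second case the connected group $\G^0$ centralizes $\HH$. But the centralizer of $\G^0$ is a finite normal subgroup of $\G$, hence trivial, whereas $\HH\neq\trivgp$.
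\end{proof}

\subsection{Projective dynamics}
The following classical fact does not involve random or recurrent subgroups. It is proved in the appendix.

\begin{proposition}\label{prop:prox}
There are a representation of $\Gamma$ on a finite dimensional space $V$ over a field with an absolute value, an element $h\in\Gamma$, and rank one operators $P_+,P_-$ on $V$ with $P_+P_-=P_-P_+=0$, such that:
\begin{enumerate}
\item suitable scalar multiples of $h^{\pm n}$ converge to $P_\pm$ as $n\to\infty$;
\item the set of $x\in\Gamma$ with $P_sxP_t\neq0$ for all $s,t\in\{+,-\}$ is generic.
\end{enumerate}
\end{proposition}

We use it only to set up the following table.

\begin{lemma}[The ping-pong table]\label{lem:table}
There are disjoint nonempty subsets $Y,Z\subset\PP(V)$, elements $g,h\in\Gamma$ and a generic set $X\subset\Gamma$ such that the sets
$$\Yc=\{\gamma\in\Gamma\mid\gamma Z\subset Y\},\qquad \Zc=\{\gamma\in\Gamma\mid\gamma Y\subset Z\}$$
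have the following properties.
\begin{enumerate}
\item $g^n\in\Yc$ and $h^n\in\Zc$ for all $n\neq0$.
\item If $x\in X$, then $h^{-p}x^{\pm1}h^p\in\Zc$ for all sufficiently large $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $P_\pm=\varphi_\pm(\cdot)v_\pm$, with vectors $v_\pm$ and linear functionals $\varphi_\pm$. Let $X$ consist of those $x$ for which both $x$ and $x^{-1}$ lie in the set of Proposition \ref{prop:prox}(2), and fix $c\in X$. The continuous function
$$\delta([v])=\min\{|\varphi_+(v)|,|\varphi_-(v)|\}/\|v\|$$
vanishes at the two points $[v_\pm]$ and exceeds some $\epsilon>0$ at the four points $c^{\pm1}[v_\pm]$. Put $Y=\{\delta>\epsilon\}$. Let $Z$ be a neighborhood of $\{[v_+],[v_-]\}$ so small that $Z\cap Y=\emptyset$ and $c^{\pm1}Z\subset Y$.

Suppose that scalar multiples of $\gamma_n$ converge to one of the operators $\varphi_s(\cdot)v_t$. Since $|\varphi_s(v)|>\epsilon\|v\|$ for $[v]\in Y$, the maps $\gamma_n$ converge to the constant $[v_t]$ uniformly on $Y$. Hence $\gamma_n\in\Zc$ for large $n$. This applies to $h^{\pm n}$. For $x\in X$ it also applies to $h^{-n}x^{\pm1}h^n$, because $P_-x^{\pm1}P_+$ is a nonzero multiple of $\varphi_+(\cdot)v_-$.

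Replacing $h$ by a positive power, we obtain (2) and $h^n\in\Zc$ for all $n\ne0$. Finally put $g=chc^{-1}$. Then $g^nZ\subset ch^nY\subset cZ\subset Y$ for $n\neq0$.
\end{proof}

\section{Proof of the main theorem}
We reduce Theorem \ref{thm:irs} to Theorem \ref{thm:simple}, and Theorem \ref{thm:simple} to the existence of a suitable independent set. That set is constructed in Section \ref{sec:construction}.

\subsection{Reduction to the simple case}
\begin{proof}[Proof of Theorem \ref{thm:irs}, assuming Theorem \ref{thm:simple}]
The Zariski closure of $\Gamma$ maps, with solvable kernel, onto a product of connected simple center free groups. Let $\chi_i$ be the resulting homomorphisms from $\Gamma$ to the factors. Their images are Zariski dense.

Intersect the kernels of those $\chi_i$ whose image is nonamenable. This normal subgroup maps, with solvable kernel, into the product of the amenable images, so it is contained in $A$. Among the $\chi_i$ with nonamenable image, choose a \emph{minimal} family $\chi_1,\dots,\chi_L$ such that $\bigcap_{\ell=1}^L\ker\chi_\ell<A$.

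Let $S_0$ consist of the subgroups of this intersection. For $\ell\geq1$, let $S_\ell$ consist of those $\Delta$ for which $\ell$ is the first index with $\chi_\ell(\Delta)\neq\trivgp$. These sets are Borel and invariant, and \textbf{Amm} holds by construction. For $\ell\ge1$ we have $\mu_\ell\in\IRS^{\chi_\ell}(\Gamma)$. So the group $F_\ell$ given by Theorem \ref{thm:simple} for $\chi_\ell$ satisfies \textbf{Free}, \textbf{Me-Dense} and \textbf{Isom}.

If $L\geq2$, put $M=\ker\chi_1$ and $N=\bigcap_{\ell\geq2}\ker\chi_\ell$. By minimality neither lies in $A$, while $[M,N]<M\cap N<A$. Their images are nontrivial commuting normal subgroups of $\Gamma/A$.

Conversely, suppose that the four properties hold with $L\le1$, and let $M,N<\Gamma$ be the preimages of nontrivial commuting almost normal subgroups of $\Gamma/A$. Each of $M,N$ is an atom of some IRS. By \textbf{Amm} both lie in $S_1$, and by \textbf{Free} the groups $M\cap F_1$ and $N\cap F_1$ are nonabelian. Their mutual commutators lie in $A\cap F_1$. This is an amenable normal subgroup of a nonabelian free group, hence trivial. So two nonabelian subgroups of $F_1$ commute, which is impossible.
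\end{proof}

\subsection{The main technical theorem}
From now on $\chi$ is as in Theorem \ref{thm:simple} and $X$ is as in Lemma \ref{lem:table}.

\begin{theorem}\label{thm:tec}
There are pairwise disjoint sets $T_x\subset\Gamma$, for $x\in X$, such that:
\begin{enumerate}
\item their union freely generates a proper subgroup $F<\Gamma$;
\item $T_x\cap xU$ is infinite for every $x\in X$ and every open subgroup $U$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:simple}, assuming Theorem \ref{thm:tec}]
Property \textbf{Open} is Lemma \ref{lem:conull}. By (2) the closure of $F$ contains $X$. It is a subgroup and $X$ generates $\Gamma$, which proves \textbf{Dense}.

Let $\Delta$ be an open subgroup. For each $x\in X$ choose distinct $f,f'\in T_x\cap x\Delta$, so that $f^{-1}f'\in F\cap\Delta$. As $X$ is infinite, these elements involve infinitely many of the free generators of $F$. A finitely generated subgroup involves only finitely many, so \textbf{Non-Disc} follows.

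Let $\Delta,\Delta'$ be open subgroups with $\Delta\cap F=\Delta'\cap F$, and let $\gamma\in\Delta$. By density there is an $f\in F\cap\gamma(\Delta\cap\Delta')$. Then $f\in F\cap\Delta\subset\Delta'$, and so $\gamma\in\Delta'$. By symmetry $\Delta=\Delta'$. Thus the continuous $F$-equivariant map $\Delta\mapsto\Delta\cap F$ is injective on open subgroups, and in particular on the conull Borel set $\Rec^\chi$. By the Lusin--Souslin theorem \cite[15.2]{Ke}, an injective Borel map between standard Borel spaces has Borel image and Borel inverse. This proves \textbf{Isom}.
\end{proof}

\section{The construction of a dense free subgroup}\label{sec:construction}

\subsection{Alternating words}
We keep the notation of Lemma \ref{lem:table}. Directly from the definitions,
$$\Zc\Yc\Zc\subset\Zc,\qquad\Yc\Zc\Yc\subset\Yc,\qquad e\notin\Yc\cup\Zc.$$
Since $X$ is countable, we can choose \emph{distinct} positive integers $p_x$, for $x\in X$, each large enough for Lemma \ref{lem:table}(2). The elements $t_x=h^{p_x}$ then satisfy
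\begin{equation}\label{eq:t}
t_x^{\pm1}\in\Zc,\qquad t_x^{-1}x^{\pm1}t_x\in\Zc,\qquad t_x^{-1}t_{x'}\in\Zc\quad(x\neq x').
\end{equation}
For a subgroup $H<\Gamma$ we write $H_x=t_xHt_x^{-1}$.

\begin{lemma}\label{lem:words}
Let $H<\Gamma$ satisfy $H\setminus\{e\}\subset\Yc$. Let $r\geq0$, and for $0\le j\le r$ let $x_j\in X$ and $e\neq y_j\in H_{x_j}$. Suppose that for each $1\le j\le r$ either
\begin{enumerate}
\item[(a)] $x_{j-1}\neq x_j$ and $z_j=e$, or
\item[(b)] $x_{j-1}=x_j$ and $z_j=x_j^{\pm1}$.
\end{enumerate}
Then $y_0z_1y_1\cdots z_ry_r$ belongs to $\Zc$. In particular it is nontrivial.
\end{lemma}
\begin{proof}
Write $y_j=t_{x_j}u_jt_{x_j}^{-1}$ with $u_j\in\Yc$. The word equals
$$t_{x_0}\,u_0\,(t_{x_0}^{-1}z_1t_{x_1})\,u_1\cdots(t_{x_{r-1}}^{-1}z_rt_{x_r})\,u_r\,t_{x_r}^{-1}.$$
By \eqref{eq:t} this lies in $\Zc\Yc\Zc\cdots\Yc\Zc\subset\Zc$.
\end{proof}

\subsection{A non-discrete free subgroup}
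\begin{proposition}\label{prop:E}
There is a free subgroup $E<\Gamma$ with $E\setminus\{e\}\subset\Zc$ that meets every open subgroup nontrivially.
\end{proposition}
\begin{proof}
Put $g_x=t_xgt_x^{-1}$. Let $\Lambda$ be the graph with vertex set $\{o\}\sqcup X$ that has, for each $x\in X$ and $n\geq1$, an edge $(x,n)$ from $o$ to $x$ with label $g_x^nxg_x^{-n}$. An edge traversed backwards carries the inverse label. Multiplying labels along loops defines a homomorphism $\pi_1(\Lambda,o)\to\Gamma$. Let $E$ be its image.

A nontrivial reduced loop is a sequence of excursions. Each goes out along an edge $(x,n)$ and returns along an edge $(x,m)$ with $m\neq n$, and so reads
$$g_x^{n}\cdot x\cdot g_x^{m-n}\cdot x^{-1}\cdot g_x^{-m}.$$
If the next excursion visits another vertex, the junction between the two is of type (a). If it visits $x$ again, it leaves along an edge $(x,n')$ with $n'\neq m$, and the two adjacent powers merge into $g_x^{n'-m}\neq e$. So Lemma \ref{lem:words}, with $H=\langle g\rangle$, shows that the loop is mapped into $\Zc$. Hence the homomorphism is injective, $E$ is free, and $E\setminus\{e\}\subset\Zc$.

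Let $\Delta\in\Rec^\chi$. By Lemma \ref{lem:borel} there is an $x\in\Delta\cap X$. By recurrence, infinitely many of the edges $(x,n)$ have their label in $\Delta$. The fundamental group of the subgraph formed by these edges is nonabelian and embeds in $E\cap\Delta$. By Lemma \ref{lem:comm}, $E$ therefore meets every finite intersection of members of $\Rec^\chi$ nontrivially.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{thm:tec}]
Put $H=gEg^{-1}$, so that $H\setminus\{e\}\subset\Yc\Zc\Yc\subset\Yc$. Each $H_x$ is conjugate to $E$. It is therefore torsion free and meets every open subgroup in an infinite group. Choose $R_x\subset H_x\setminus\{e\}$ containing exactly one element of each pair $\{y,y^{-1}\}$, and define
$$f(x,y)=yxy,\qquad T_x=\{f(x,y)\mid y\in R_x\}.$$

Take a nonempty reduced word in the symbols $f(x,y)$, with $x\in X$ and $y\in R_x$, and expand each letter as $f(x,y)^\sigma=y^\sigma x^\sigma y^\sigma$, where $\sigma=\pm1$. Consider adjacent letters $f(x,y)^\sigma f(x',y')^{\sigma'}$. If $x\neq x'$, their junction is of type (a). If $x=x'$, merge $y^\sigma(y')^{\sigma'}$ into one element of $H_x$. This element is nontrivial, since otherwise the choice of $R_x$ forces $y=y'$ and $\sigma'=-\sigma$, and the word is not reduced. By Lemma \ref{lem:words} the word lies in $\Zc$. So the $f(x,y)$ are distinct and freely generate a group $F$ with $F\setminus\{e\}\subset\Zc$.

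The elements $g$ and $g^2$ cannot both lie in $\Zc$, because $gY\subset Z$ implies $g^2Y\subset gZ\subset Y$. Hence $g\notin F$, and (1) is proved.

Let $U$ be an open subgroup and $x\in X$. The open subgroup $U\cap xUx^{-1}$ contains infinitely many $y\in R_x$. For each of them
$$f(x,y)=x\cdot(x^{-1}yx)\,y\in xU.$$
This proves (2).
\end{proof}

\appendix
\section{A very proximal element}
We prove Proposition \ref{prop:prox}. The device of passing to limits of minimal rank is standard; see for example \cite{AMS}. The arithmetic input is the following form of a lemma of Tits.

\begin{lemma}[{\cite[Lemma 2.1]{BG}}]\label{lem:BG}
If $I$ is an infinite subset of a finitely generated integral domain $R$, then $R$ embeds in a local field in such a way that $I$ is unbounded.
\end{lemma}

\subsection*{The representation}
We first find a $\G$-module $W$ on which $\G^0$ acts irreducibly and nontrivially. Fix a maximal torus of $\G^0$ and a Borel subgroup containing it. Their common normalizer $N$ satisfies $\G=N\G^0$ and fixes the highest root $\alpha$. Let $W$ be the composition factor of the $\G$-module $\Lie(\G)$ in which the weight $\alpha$ occurs. By Clifford's theorem, $W$ is a direct sum of $N$-translates of one irreducible $\G^0$-submodule. So $\alpha$ occurs in every summand. Its multiplicity in $\Lie(\G)$ is one, so there is only one summand. Fix a basis of $W$, and let elements of $\Gamma$ stand for their matrices.

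\subsection*{The field}
Adding coset representatives to the elements of Lemma \ref{lem:powers}, we obtain a finitely generated Zariski dense subgroup $\Pi<\Gamma$. It meets each generic set in every coset of $\Gamma^0$. The entries of its matrices form an infinite subset of a finitely generated ring. By Lemma \ref{lem:BG} we can embed this ring in a local field $k$ so that $\Pi$ is unbounded.

Let $K$ be the algebraic closure of $k$, with the extended absolute value. As $K$ is uncountable, the embedding extends to an embedding into $K$ of the countable field $K_0$ generated by the entries of $\Gamma$. From now on $W$ is a space over $K$.

Polynomial equations over $K$ in the matrix entries still define Zariski closed subsets of $\Gamma$, as one sees by expanding their coefficients in a basis of $K$ over $K_0$. By Burnside's theorem each coset of $\Gamma^0$ spans the full matrix algebra, and this property does not depend on the field. Hence, for nonzero matrices $P$ and $P'$,
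\begin{equation}\label{eq:gen1}
\{x\in\Gamma\mid PxP'\neq0\}\quad\text{is generic.}
\end{equation}

\subsection*{Limits of minimal rank}
Call a pair $(P,Q)$ of nonzero matrices over $k$ a \emph{limit pair} if, for some sequence $\gamma_n\in\Pi$, scalar multiples of $\gamma_n$ converge to $P$ and scalar multiples of $\gamma_n^{-1}$ converge to $Q$. By local compactness, every sequence in $\Pi$ has a subsequence that defines a limit pair. Suppose that $(P,Q)$ and $(P',Q')$ are limit pairs and $x\in\Pi$. Then $(Q,P)$ is a limit pair, and so is
\begin{equation}\label{eq:pair}
(PxP',\,Q'x^{-1}Q),
\end{equation}
provided that both members are nonzero. By \eqref{eq:gen1}, such an $x\in\Pi$ exists in every coset of $\Gamma^0$.

Let $r$ be the least rank of a member of a limit pair. Since $\G^0$ is perfect, the determinants of our matrices are roots of unity. So an unbounded sequence in $\Pi$ gives a singular limit, and $0<r<\dim W$. Put $V=\bigwedge^rW$, so that $\dim V\geq2$, and denote induced operators on $V$ by hats. If $P$ is a member of a limit pair then $\hat P\neq0$. Applying this to \eqref{eq:pair}, we see that for any members $P,P'$ of limit pairs the Zariski open set
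\begin{equation}\label{eq:gen2}
\{x\in\Gamma\mid\hat P\hat x\hat P'\neq0\}\quad\text{is generic.}
\end{equation}

\subsection*{The element}
Take a limit pair $(P,Q)$ in which $P$ has rank $r$. Replacing it by a pair $(PxQ,Px^{-1}Q)$, we may assume that both members have rank $r$. Then $\hat P$ and $\hat Q$ have rank one. Let $\gamma_n$ be a sequence defining this pair.

By \eqref{eq:gen2} there is a $c\in\Pi$ with $\hat P\hat c\hat P\neq0$ and $\hat Q\hat c^{-1}\hat Q\neq0$. The rank one operators $\hat P\hat c$ and $\hat c^{-1}\hat Q$ are then not nilpotent, so each has exactly one nonzero eigenvalue, counted with multiplicity. They are limits of scalar multiples of $\gamma_nc$ and $(\gamma_nc)^{-1}$ acting on $V$. Put $h=\gamma_nc$ for a large $n$. By continuity of eigenvalues, $\hat h^{\pm1}$ has a simple eigenvalue $\lambda_\pm$ that is larger in absolute value than all its other eigenvalues.

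Let $P_\pm$ be the corresponding spectral projections. The Jordan form shows that $\lambda_\pm^{-m}\hat h^{\pm m}\to P_\pm$ as $m\to\infty$, which is (1). Since $\dim V\geq2$, the eigenvalues $\lambda_+$ and $\lambda_-^{-1}$ of $\hat h$ are different, so $P_+P_-=P_-P_+=0$.

Finally, a subsequence of $(h^m)$ defines a limit pair $(P',Q')$. The operators $\hat P'$ and $\hat Q'$ are nonzero limits of scalar multiples of $\hat h^{m}$ and $\hat h^{-m}$. They are therefore proportional to $P_+$ and $P_-$, and \eqref{eq:gen2} gives (2). \qed

\end{document}
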